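\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\mcx}{\mathcal{X}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mfn}{\mathfrak{N}}
\newcommand{\Eta}{\mathrm{H}}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\tS}{\tilde{\Sigma}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\mv}{\,|\,}

\title{Stein's Method for Spatial Random Graphs\\ via a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

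\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Schuhmacher and Wirth that bounds the distance between a spatial random graph and a generalised random geometric graph with Gibbs vertices. The Stein factors are obtained by subtracting the Stein equations at two graphs where the difference of the solution is almost maximal. The same estimate produces the solution, and the edge error is handled by a telescoping sum. The argument needs no coupling times, no ergodic theory of Markov processes and no auxiliary Glauber dynamics. It works under the original hypotheses, yields a vertex factor that improves the original one and is sharp, and also covers the Wasserstein bounds for Poisson vertices.
\end{abstract}

\section{Introduction}

In a spatial random graph both the positions of the vertices and the edges between them are random. The classical example is the random geometric graph of \citet{Gi61}, which joins nearby points of a Poisson process. Drawing the edges independently with location-dependent probabilities leads to soft random geometric graphs, see \citet{Pe16}. If in addition the vertices may form a Gibbs process, one speaks of a \emph{generalised random geometric graph}.

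\citet{SW24} developed Stein's method for approximation by such graphs, extending work of \citet{BB92} on Poisson processes and of \citet{SS14} on Gibbs processes. The survey of \citet{BFR26} places this among other uses of the method for networks. The main theorem of \citet[Section~4.2]{SW24} bounds the approximation error by one vertex term and two edge terms. For two soft random geometric graphs $G_1,G_2$ with intensities $\lambda_1,\lambda_2$ and connection functions $\kappa_1,\kappa_2$, it reads
\begin{align*}
|\E f(G_1)-\E f(G_2)| &\le 2\|f\|_\infty\int|\lambda_1(x)-\lambda_2(x)|\,dx\\
&\quad+\|f\|_\infty\iint|\kappa_1(x,y)-\kappa_2(x,y)|\,\lambda_1(x)\lambda_2(y)\,dx\,dy .
\end{align*}

The only proof of the general theorem that we know is the original one. It constructs a coupling of two graph-valued birth-and-death processes and bounds the mean coupling time by adapting the domination and hitting time arguments of \citet{SS14}. It then passes to random initial states and solves the Stein equation by semigroup theory. For the edges, it runs Stein's method a second time, with a Glauber dynamics, another coupling and a lemma of \citet{RR19}.

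In this paper, we work with the Stein equation alone. Let $m_n$ be the largest change in its solution between two graphs that differ in $n$ vertices and agree otherwise. Evaluating the equation at a \emph{smallest} pair of graphs that nearly attains $m_n$ shows that $d_n=(m_n-m_{n-1})^+$ satisfies
\[
n\,d_n\le 2\|f\|_\infty+b_n\,d_{n+1},
\]
where $b_n$ measures the effect of $n$ points on the conditional intensity. Iteration gives the vertex factor, and the same choice of pair gives the edge factor in one step. Solvability of the equation follows from this estimate, too. The second use of Stein's method is replaced by exchanging edges one at a time. The only input from point process theory is the Georgii--Nguyen--Zessin equation, which defines the Papangelou kernel appearing in the statement.

Several ideas are borrowed. The Stein operator and the splitting of the error into three terms are those of \citet{SW24}, who follow the generator approach of \citet{Ba88}. Our pairing of jump rates is the infinitesimal form of their coupling, that is, a coupling operator in the sense of \citet{Ch04}. The recursion above is an analytic counterpart of the one-dimensional comparison chain of \citet{SS14}. Estimating a modulus of continuity at an extremal pair of points is a familiar device for partial differential equations, see \citet{IL90} and \citet{AC09}. Related Lipschitz and transportation estimates for Gibbs measures were obtained by \citet{Wu06} and \citet{MSWW11} under Dobrushin's condition, which we do not assume. The exchange argument goes back to \citet{Li22}.

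The paper is organised in the following way. Section~\ref{sec:setup} fixes the notation. Section~\ref{sec:gnz} estimates the expectation of the Stein operator. In Section~\ref{sec:stein}, we prove the maximum principle and the main theorem, and then add the Wasserstein bounds. Section~\ref{sec:appl} applies the theorem to show that the vertex factor is sharp.

\section{Setup and Notation}\label{sec:setup}

Let $\alpha\neq0$ be a finite diffuse measure on a compact set $\mcx\subset\R^d$. We write $\mfn$ for the space of finite subsets of $\mcx$ and $\G$ for the space of simple graphs with vertex set in $\mfn$. Both carry the $\sigma$-algebras generated by the vertex and edge counts, and all functions are assumed measurable. Throughout, $g=(\xi,\sigma)$ and $g'=(\eta,\tau)$ are graphs with vertex sets $\xi,\eta$ and edge sets $\sigma,\tau$.

The graph $g-x$ arises from $g$ by deleting $x$ and its edges, with $g-x=g$ if $x\notin\xi$. For $x\notin\xi$ and $A\in\mfn$, the graph $g+(x,A)$ arises by adding $x$ and joining it to the points of $A\cap\xi$.

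A random graph $G=(\Xi,\Sigma)$ has law $P\otimes Q$ if $\Xi\sim P$ and the \emph{edge kernel} $Q(\xi,\cdot)$ is the law of $\Sigma$ given $\Xi=\xi$. For $x\notin\xi$, consider edges drawn from $Q(\xi\cup\{x\},\cdot)$. We denote by $\tQ_1(\xi,x;\cdot)$ the law of the edges inside $\xi$. By $\tS_{g,x}$ we denote a random subset of $\xi$ distributed as the set of neighbours of $x$ given that the edges inside $\xi$ are $\sigma$. Any fixed version of this conditional law may be used.

\subsection{Gibbs processes}

Suppose that $\Xi$ satisfies
\begin{equation}\label{eq:sigma}
\Prob(\Xi\cap A=\emptyset\mid \Xi\setminus A)>0\quad\text{a.s.\ for every Borel set }A\subset\mcx.\tag{$\Sigma$}
\end{equation}
Its \emph{Papangelou kernel} $L$ is then defined by the Georgii--Nguyen--Zessin (GNZ) equation
\begin{equation}\label{eq:gnz}
\E\sum_{x\in\Xi}\varphi(\Xi\setminus\{x\},x)=\E\int_\mcx\varphi(\Xi,x)\,L(dx\mv\Xi),\qquad\varphi\ge0;
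\end{equation}
see \citet[Chapter~8]{Ka17}. The choices $\varphi=\mathbf 1\{|\xi|=n\}$ and $\varphi=\mathbf 1\{x\in\xi\}$ show that $L(\cdot\mv\Xi)$ is a.s.\ finite and puts no mass on $\Xi$.

A Gibbs process $\Eta\sim P^\lambda$ with conditional intensity $\lambda$ satisfies \eqref{eq:gnz} with $L(dx\mv\xi)=\lambda(x\mv\xi)\alpha(dx)$, see \citet[Section~2.1]{SS14}. We use no other property of it. We always assume the stability condition
\begin{equation}\label{eq:ls}
M:=\sup_{\xi\in\mfn}\int_\mcx\lambda(x\mv\xi)\,\alpha(dx)<\infty,\tag{LS}
\end{equation}
which gives $\E|\Eta|\le M$ by \eqref{eq:gnz}. With $\|\xi-\eta\|$ denoting the size of the symmetric difference, put
\begin{equation}\label{eq:B}
b_n=\sup_{\|\xi-\eta\|=n}\int_\mcx|\lambda(x\mv\xi)-\lambda(x\mv\eta)|\,\alpha(dx),\qquad
w_n=\frac{b_1\cdots b_{n-1}}{n!},\qquad B=\sum_{n=1}^\infty w_n .
\end{equation}
Here $w_1=1$, and $b_n\le 2M$ implies $w_n\le(2M)^{n-1}/n!$. In particular, $B$ is finite.

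\subsection{Generalised random geometric graphs}

Let $\kappa\colon\mcx^2\to[0,1]$ be symmetric. The generalised random geometric graph $(\Eta,\Tau)\sim P^\lambda\otimes Q^\kappa$ joins each pair $\{x,y\}\subset\Eta$ independently with probability $\kappa(x,y)$. Let $\Tau_{\xi,x}$ be a random set that contains each $y\in\xi$ independently with probability $\kappa(x,y)$. The Stein operator is
\[
\mcg h(g)=\int_\mcx\E\bigl[h(g+(x,\Tau_{\xi,x}))-h(g)\bigr]\lambda(x\mv\xi)\,\alpha(dx)+\sum_{x\in\xi}\bigl[h(g-x)-h(g)\bigr].
\]

\subsection{Moduli of continuity}

For $n\ge0$, let $\mcp_n$ be the class of pairs $(g,g')$ with $\|\xi-\eta\|=n$ that have the same edges inside $\xi\cap\eta$. Let $\mcp_E$ be the class of pairs with $\xi=\eta$ that differ in exactly one edge. For $h\colon\G\to\R$, set
\[
m_n(h)=\sup_{(g,g')\in\mcp_n}\bigl(h(g)-h(g')\bigr),\qquad m_E(h)=\sup_{(g,g')\in\mcp_E}\bigl(h(g)-h(g')\bigr).
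\]
The classes are symmetric, so inserting absolute values changes nothing. We have $m_0(h)=0$, and each modulus is at most $2\|h\|_\infty$. We say that $h$ has \emph{bounded increments} if $m_1(h)<\infty$. Deleting and inserting vertices one at a time shows that
\begin{gather}
m_n(h)\le n\,m_1(h),\qquad m_E(h)\le 2m_1(h),\label{eq:subadd}\\
|h(g)-h(g')|\le(|\xi|+|\eta|)\,m_1(h),\qquad|\mcg h(g)|\le(|\xi|+M)\,m_1(h)\label{eq:growth}
\end{gather}
for all $g,g'\in\G$.

\section{Error Terms from the Georgii--Nguyen--Zessin Formula}\label{sec:gnz}

The error terms involve the Stein factors
\begin{align*}
\Delta_Vh(g)&=\sup_{x\notin\xi}\bigl|\E h(g+(x,\tS_{g,x}))-h(g)\bigr|\le m_1(h),\\
\Delta_Eh(g)&=\sup_{x\notin\xi,\;y\in\xi,\;A\subset\xi\setminus\{y\}}\bigl|h(g+(x,A\cup\{y\}))-h(g+(x,A))\bigr|\le m_E(h),
\end{align*}
which are universally measurable in $g$, and the edge discrepancy
\[
v(g,x)=\sum_{y\in\xi}\E\,\Bigl|\kappa(x,y)-\Prob\bigl(y\in\tS_{g,x}\bigm|\tS_{g,x}\setminus\{y\}\bigr)\Bigr|.
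\]
In the notation of \citet{SW24}, $v(g,x)=\E\|\hat v(\tS_{\xi,\sigma,x})\|_1$. For $G=(\Xi,\Sigma)\sim P\otimes Q$ with Papangelou kernel $L$, define
\begin{align*}
R_1(h)&=\E\int_\mcx\Delta_Vh(G)\,\bigl|\lambda(x\mv\Xi)\,\alpha(dx)-L(dx\mv\Xi)\bigr|,\\
R_2(h)&=\E\int_\mcx\Delta_Eh(G)\,v(G,x)\,\lambda(x\mv\Xi)\,\alpha(dx),\\
R_3(h)&=\E\int_\mcx\int\Delta_Vh(\Xi,\sigma)\,\bigl|\tQ_1(\Xi,x;d\sigma)-Q(\Xi,d\sigma)\bigr|\,L(dx\mv\Xi).
\end{align*}

\begin{proposition}\label{prop:gnz}
If $h$ has bounded increments and $\mcg h$ is bounded, then
\[
|\E\,\mcg h(G)|\le R_1(h)+R_2(h)+R_3(h).
\]
In particular, $\E\,\mcg h(\Eta,\Tau)=0$.
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. For $x\notin\xi$, let
\[
a(g,x)=\E h(g+(x,\tS_{g,x}))-h(g),\qquad a^\kappa(g,x)=\E h(g+(x,\Tau_{\xi,x}))-h(g),
\]
and consider the measures
\begin{gather*}
\mu_0=P(d\xi)\,Q(\xi,d\sigma)\,\lambda(x\mv\xi)\alpha(dx),\qquad
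\mu_1=P(d\xi)\,Q(\xi,d\sigma)\,L(dx\mv\xi),\\
\mu_2=P(d\xi)\,L(dx\mv\xi)\,\tQ_1(\xi,x;d\sigma).
\end{gather*}
Since $|a|\le\Delta_Vh\le m_1(h)$, the integral of $|a|$ under each of them is at most $Mm_1(h)+R_1(h)+R_3(h)<\infty$. By the definition of $\tQ_1$ and $\tS$, we have for $x\in\xi$
\[
\int\bigl[h(g)-h(g-x)\bigr]\,Q(\xi,d\sigma)=\int a\bigl((\xi\setminus\{x\},\sigma),x\bigr)\,\tQ_1(\xi\setminus\{x\},x;d\sigma).
\]
Summing over $x\in\xi$ and applying \eqref{eq:gnz} gives $\E\sum_{x\in\Xi}[h(G)-h(G-x)]=\int a\,d\mu_2$. Hence
\[
\E\,\mcg h(G)=\int a^\kappa d\mu_0-\int a\,d\mu_2
=\int a\,d(\mu_0-\mu_1)+\int(a^\kappa-a)\,d\mu_0+\int a\,d(\mu_1-\mu_2).
\]
The first and last terms are bounded in absolute value by $R_1(h)$ and $R_3(h)$.

For the middle term, fix $g$ and $x$ and write $\xi=\{y_1,\dots,y_n\}$. Let $X,Y\in\{0,1\}^n$ be the indicator vectors of $\Tau_{\xi,x}$ and $\tS_{g,x}$, taken independent of each other. With $\phi(z)=h(g+(x,\{y_i:z_i=1\}))$, exchanging one coordinate at a time gives
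\[
\phi(X)-\phi(Y)=\sum_{i=1}^n(X_i-Y_i)\,\phi_i,\qquad
\phi_i=\phi(X_1,\dots,X_{i-1},z,Y_{i+1},\dots,Y_n)\Big|_{z=0}^{z=1}.
\]
Given $(X_j,Y_j)_{j\ne i}$, the factor $\phi_i$ is fixed and $X_i-Y_i$ has mean $\kappa(x,y_i)-\Prob(Y_i=1\mid(Y_j)_{j\neq i})$. As $|\phi_i|\le\Delta_Eh(g)$, we obtain $|a^\kappa(g,x)-a(g,x)|\le\Delta_Eh(g)\,v(g,x)$. So the middle term is bounded in absolute value by $R_2(h)$.

For $G=(\Eta,\Tau)$, we have $L=\lambda\alpha$ and $\tQ_1(\xi,x;\cdot)=Q^\kappa(\xi,\cdot)$, and we may take $\tS_{g,x}=\Tau_{\xi,x}$. All three error terms then vanish.
\end{proof}

\section{Stein's Method}\label{sec:stein}

In view of Proposition~\ref{prop:gnz}, it remains to solve the Stein equation
\begin{equation}\label{eq:stein}
\mcg h_f=\bar f,\qquad\text{where }\bar f=f-\E f(\Eta,\Tau),
\end{equation}
and to bound $m_1(h_f)$ and $m_E(h_f)$. We prove the bounds first and deduce existence from them.

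\subsection{Maximum principle}

Let $p=(g,g')$ belong to one of the classes $\mcp_1,\mcp_2,\dots$ or $\mcp_E$. The \emph{defects} of $p\in\mcp_n$ are the $n$ vertices that lie in only one of the graphs. The defects of $p\in\mcp_E$ are the two endpoints of the differing edge. All other vertices of $\xi\cup\eta$ are called \emph{regular}. Put $p-x=(g-x,g'-x)$. For $x\notin\xi\cup\eta$, let $g_x$ and $g'_x$ be the graphs obtained by adding $(x,\Tau_{\xi\cup\eta,x})$ to $g$ and $g'$, with the same random set in both.

Deleting a regular vertex keeps $p$ in its class, and so does passing to $(g_x,g'_x)$. For a bounded function $u$ on that class we may therefore define
\[
\mca u(p)=\sum_{x\text{ regular}}\bigl[u(p-x)-u(p)\bigr]+\int_\mcx\E\bigl[u(g_x,g'_x)-u(p)\bigr]\min\{\lambda(x\mv\xi),\lambda(x\mv\eta)\}\,\alpha(dx).
\]
Let $h$ have bounded increments, and write $D(g,g')=h(g)-h(g')$ and $\ell(x)=\lambda(x\mv\xi)-\lambda(x\mv\eta)$. Regrouping the terms in the definition of $\mcg$, and using $\alpha(\xi\cup\eta)=0$, we get
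\begin{equation}\label{eq:pair}
\begin{split}
\mcg h(g)-\mcg h(g')&=\mca D(p)+\sum_{x\text{ defect}}\bigl[D(p-x)-D(p)\bigr]\\
&\quad+\int_\mcx\Bigl(\E\bigl[D(g_x,g')-D(p)\bigr]\ell(x)^++\E\bigl[D(g,g'_x)-D(p)\bigr]\ell(x)^-\Bigr)\alpha(dx).
\end{split}
\end{equation}
The next lemma disposes of the term $\mca D$, although the number of regular vertices is unbounded.

\begin{lemma}\label{le:max}
Let $u$ be a bounded function on one of the classes $\mcp_1,\mcp_2,\dots,\mcp_E$, and let $\delta>0$. Then that class contains a pair $p$ with $u(p)>\sup u-\delta$ and $\mca u(p)\le M\delta$.
\end{lemma}

\begin{proof}
Among the pairs with $u(p)>\sup u-\delta$, choose one that minimises $|\xi\cup\eta|$. For regular $x$, minimality gives $u(p-x)\le\sup u-\delta<u(p)$, so the sum in $\mca u(p)$ is at most $0$. The integral is at most $M\delta$, because $u(g_x,g'_x)-u(p)<\delta$.
\end{proof}

\begin{proposition}\label{prop:apriori}
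If $h$ has bounded increments and $\mcg h$ is bounded, then
\[
m_1(h)\le\sum_{n=1}^\infty w_n\,m_n(\mcg h)\qquad\text{and}\qquad m_E(h)\le\tfrac12\,m_E(\mcg h).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:subadd}, $D$ is bounded on each class. Write $m_n=m_n(h)$ and $d_n=(m_n-m_{n-1})^+$, and choose $p\in\mcp_n$ by applying Lemma~\ref{le:max} to $D$. Deleting a defect leads to $\mcp_{n-1}$, while $(g_x,g')$ and $(g,g'_x)$ lie in $\mcp_{n+1}$. Since $D(p)>m_n-\delta$ and $\int|\ell|\,d\alpha\le b_n$, Equation~\eqref{eq:pair} yields
\[
-m_n(\mcg h)\le M\delta+n(m_{n-1}-m_n+\delta)+b_n(d_{n+1}+\delta).
\]
Letting $\delta\to0$, we obtain $n\,d_n\le m_n(\mcg h)+b_nd_{n+1}$. As $b_nw_n=(n+1)w_{n+1}$, multiplication by $w_n$ gives
\[
nw_nd_n-(n+1)w_{n+1}d_{n+1}\le w_n\,m_n(\mcg h).
\]
Summing over $n\ge1$ proves the first bound, because $w_1d_1=m_1$ and $nw_nd_n\le n^2w_nm_1\to0$.

Now choose $p\in\mcp_E$ in the same way. Here $\ell=0$, and deleting either defect makes the two graphs equal. Thus \eqref{eq:pair} yields $-m_E(\mcg h)\le M\delta-2(m_E(h)-\delta)$, which proves the second bound.
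\end{proof}

By \eqref{eq:subadd} and $\sum_n nw_n\le e^{2M}$, the first bound implies
\begin{equation}\label{eq:two}
m_1(h)\le 2B\,\|\mcg h\|_\infty\qquad\text{and}\qquad m_1(h)\le e^{2M}m_1(\mcg h).
\end{equation}

\begin{lemma}\label{le:exist}
For bounded $f$, Equation~\eqref{eq:stein} has a solution $h_f$ with bounded increments. Such a solution is unique up to an additive constant.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{eq:two} and \eqref{eq:growth}. For existence, write $\mcg h=Kh-qh$, where $K$ is a nonnegative kernel with total mass $q(g)=|\xi|+\int\lambda(x\mv\xi)\alpha(dx)$. For $\theta>0$, put $K_\theta=(\theta+q)^{-1}K$ and
\begin{equation}\label{eq:series}
h_\theta=-\sum_{k=0}^\infty K_\theta^k\Bigl(\frac{\bar f}{\theta+q}\Bigr).
\end{equation}
Since $\theta/(\theta+q)=1-K_\theta1$, the series is dominated by a telescoping one, and $\|h_\theta\|_\infty\le\|\bar f\|_\infty/\theta$. It satisfies $(\theta+q)h_\theta=Kh_\theta-\bar f$, that is,
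\begin{equation}\label{eq:resolvent}
\mcg h_\theta=\bar f+\theta h_\theta .
\end{equation}
The first bound in \eqref{eq:two} gives $m_1(h_\theta)\le C:=4B\|\bar f\|_\infty$. The second one then gives
\[
m_1(h_\theta-h_{\theta'})\le e^{2M}m_1(\theta h_\theta-\theta'h_{\theta'})\le e^{2M}C\,(\theta+\theta').
\]
Moreover, $\E h_\theta(\Eta,\Tau)=0$ by \eqref{eq:resolvent} and Proposition~\ref{prop:gnz}. Hence \eqref{eq:growth} shows that $|h_\theta(g)-h_{\theta'}(g)|\le(|\xi|+M)\,m_1(h_\theta-h_{\theta'})$. As $\theta\to0$, the functions $h_\theta$ therefore converge pointwise to some $h_f$, and $m_1(h_\theta-h_f)\le e^{2M}C\theta$. By \eqref{eq:growth}, we may pass to the limit in \eqref{eq:resolvent}.
\end{proof}

\begin{remark}\label{re:same}
\citet{SW24} state their theorem for the function $g\mapsto-\int_0^\infty\E\bar f(Z_s^g)\,ds$, where $Z^g$ is the jump process with rates $K$ started in $g$. This is our $h_f$. Indeed, $Z^g$ does not explode, since births occur at rate at most $M$. The $k$-th summand in \eqref{eq:series} is the expected integral of $e^{-\theta s}\bar f(Z^g_s)$ between the $k$-th and the $(k+1)$-th jump. Thus $h_\theta(g)=-\int_0^\infty e^{-\theta s}\,\E\bar f(Z^g_s)\,ds$, and a convergent integral equals its Abel limit.
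\end{remark}

\subsection{Bounds for general IPMs}

For $n^*\in\N\cup\{\infty\}$, the constant in the original theorem is
\[
B^*=(n^*-1)!\,\Bigl(\frac\varepsilon c\Bigr)^{n^*-1}\biggl(\frac1c\sum_{n=n^*}^\infty\frac{c^n}{n!}+\int_0^c\frac1s\sum_{n=n^*}^\infty\frac{s^n}{n!}\,ds\biggr)+\frac{1+\varepsilon}{\varepsilon}\sum_{n=1}^{n^*-1}\frac{\varepsilon^n}{n},
\]
where $\varepsilon=b_1$ and $c=\sup_{|\xi\cup\eta|\ge n^*}\int|\lambda(x\mv\xi)-\lambda(x\mv\eta)|\,\alpha(dx)$. The cases $\varepsilon=0$ and $c=0$ are read as limits. For $n^*=\infty$ the first summand is omitted; see also Remark~\ref{re:misprint}.

We can now prove the main theorem of \citet{SW24}, with $B$ in place of $B^*$. Taking the supremum over a class of test functions gives a bound for the corresponding integral probability metric (IPM).

\begin{theorem}\label{thm:main}
Suppose that $(\Eta,\Tau)\sim P^\lambda\otimes Q^\kappa$ satisfies \eqref{eq:ls}. Let $(\Xi,\Sigma)\sim P\otimes Q$ be any random graph whose vertex process satisfies \eqref{eq:sigma} and has Papangelou kernel $L$. Then every bounded measurable $f\colon\G\to\R$ satisfies
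\[
\bigl|\E f(\Xi,\Sigma)-\E f(\Eta,\Tau)\bigr|\le R_1(h_f)+R_2(h_f)+R_3(h_f).
\]
Moreover, for all $g\in\G$ and all $n^*\in\N\cup\{\infty\}$,
\[
\Delta_Vh_f(g)\le2B\,\|f\|_\infty\le2B^*\|f\|_\infty\qquad\text{and}\qquad\Delta_Eh_f(g)\le\|f\|_\infty .
\]
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{prop:gnz} for the function $h_f$ of Lemma~\ref{le:exist}. Since $\mcg h_f=\bar f$ has the same moduli as $f$, Proposition~\ref{prop:apriori} gives $\Delta_Vh_f\le m_1(h_f)\le2B\|f\|_\infty$ and $\Delta_Eh_f\le m_E(h_f)\le\|f\|_\infty$.

Finally, $b_n\le n\varepsilon$ for all $n$ by the triangle inequality, and $b_n\le c$ for $n\ge n^*$ because $|\xi\cup\eta|\ge\|\xi-\eta\|$. Inserting this into \eqref{eq:B} yields
\[
B\le(n^*-1)!\,\varepsilon^{n^*-1}\sum_{n=n^*}^\infty\frac{c^{n-n^*}}{n!}+\sum_{n=1}^{n^*-1}\frac{\varepsilon^{n-1}}{n},
\]
again without the first summand if $n^*=\infty$. The right-hand side is $B^*$ with the integral removed and the factor $1+\varepsilon$ replaced by $1$.
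\end{proof}

\subsection{Wasserstein bounds}

The maximum principle also gives the better Stein factors that \citet[Section~4.3]{SW24} obtain for Poisson vertices. Let $d_{\G,i}$, $i=1,2$, be the GOSPA metrics of \citet{SW23} of order one, built from vertex and edge metrics bounded by $C_V$ and $C_E$, with penalties $C_i=C_V+\frac i2C_E$. Put $\tilde C_i=C_V+iC_E$. We only use that $d_{\G,i}$ is bounded and that, for a pair with $k$ regular vertices,
\begin{equation}\label{eq:gospa}
d_{\G,i}\le\min\Bigl\{C_i,\frac{\tilde C_i}{k+1}\Bigr\}\ \text{ on }\mcp_1,\qquad
d_{\G,i}\le\frac{C_E}{(k+1)(k+2)}\ \text{ on }\mcp_E .
\end{equation}
These bounds follow from the definition of the metrics by matching every common vertex with itself. The Wasserstein metric $W_{\G,i}$ is the IPM of the functions that are $1$-Lipschitz for $d_{\G,i}$.

\begin{theorem}\label{thm:wasserstein}
In the setting of Theorem~\ref{thm:main}, let $\lambda(x\mv\xi)=\lambda(x)$ and $\Lambda=\int\lambda\,d\alpha>0$. If $f$ is $1$-Lipschitz for $d_{\G,i}$, then
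\begin{align*}
\Delta_Vh_f&\le c_V:=\min\Bigl\{C_i,\ \frac{1+(1-e^{-\Lambda})\log^+\Lambda}{\Lambda}\,\tilde C_i\Bigr\},\\
\Delta_Eh_f&\le c_E:=\min\Bigl\{\frac14,\frac1{\Lambda+3}\Bigr\}\,C_E .
\end{align*}
Hence $W_{\G,i}(P\otimes Q,P^\lambda\otimes Q^\kappa)$ is at most $R_1+R_2+R_3$ with $c_V$ and $c_E$ in place of the Stein factors.
\end{theorem}

\begin{proof}
All $b_n$ vanish, so Proposition~\ref{prop:apriori} and \eqref{eq:gospa} give the first entry of each minimum. For the second entries, consider $\mcp_1$ or $\mcp_E$, and let $j\in\{1,2\}$ be the number of defects. For $h=h_f$, Equation~\eqref{eq:pair} reads $(j-\mca)D(p)=f(g')-f(g)$. Suppose that $\psi$ is bounded and $(j-\mca)\psi\ge d_{\G,i}$. Then $u=D-\psi$ satisfies $ju\le\mca u$, and Lemma~\ref{le:max} gives $j(\sup u-\delta)\le M\delta$ for all $\delta>0$. Thus $D\le\psi$. We take $\psi=\psi_k$ to depend only on the number $k$ of regular vertices, so that
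\[
\mca\psi_k=k(\psi_{k-1}-\psi_k)+\Lambda(\psi_{k+1}-\psi_k).
\]

On $\mcp_E$, let $\psi_k=C_E/((\Lambda+3)(k+1))$. Then $(2-\mca)\psi_k=C_E/((k+1)(k+2))$ for $k\ge1$, and $(2-\mca)\psi_0\ge C_E/2$. Hence $m_E(h_f)\le\psi_0=C_E/(\Lambda+3)$.

On $\mcp_1$, let $\psi_k=\tilde C_i\int_0^1\!\int_0^1F_k\,ds\,dt$ with $F_k=e^{-\Lambda st}(1-t+st)^k$. Differentiation shows that $\mca F_k=(1-s)\,\partial_sF_k$, so $(1-\mca)F_k=-\partial_s\bigl((1-s)F_k\bigr)$. Consequently $(1-\mca)\psi_k=\tilde C_i\int_0^1(1-t)^k\,dt=\tilde C_i/(k+1)$, and
\[
m_1(h_f)\le\sup_k\psi_k=\tilde C_i\int_0^1\frac{1-e^{-\Lambda s}}{\Lambda s}\,ds .
\]
Bounding the integrand by $1$ for $s\le1/\Lambda$ and by $(1-e^{-\Lambda})/(\Lambda s)$ otherwise completes the proof.
\end{proof}

\begin{remark}
The constant $c_V$ and the last integral are those of \citet{SW24}. In place of $1/(\Lambda+3)$, they derive for $\Lambda\ge1$ the larger value
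\[
\frac1\Lambda-\frac1{2\Lambda^2}+(1-e^{-\Lambda})\Bigl(\frac1\Lambda-\frac1{\Lambda^2}\Bigr)\ge\frac1{\Lambda+1}.
\]
For $\Lambda<1$, both proofs give $C_E/4$.
\end{remark}

\section{Application}\label{sec:appl}

We apply Theorem~\ref{thm:main} to the empty graph in order to show that $B$ cannot be lowered in general. Let $\alpha$ be a probability measure, fix $0<\varepsilon\le\gamma$, and consider for $t>0$ the Gibbs process with
\[
\lambda(x\mv\xi)=t+\min\{\varepsilon|\xi|,\gamma\}.
\]
It satisfies \eqref{eq:ls}, and $b_n=\min\{\varepsilon n,\gamma\}$ does not depend on $t$. By \eqref{eq:gnz},
\[
\Prob(|\Eta|=n)=\Prob(\Eta=\emptyset)\,\frac{t\,(t+b_1)\cdots(t+b_{n-1})}{n!},\qquad n\ge1,
\]
so that $\Prob(\Eta\ne\emptyset)/t\to B$ as $t\to0$. Now let $\Xi=\emptyset$ almost surely and $f(g)=\mathbf 1\{\xi\neq\emptyset\}-\frac12$. Then $L=0$, the terms $R_2$ and $R_3$ vanish, and Theorem~\ref{thm:main} states that
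\[
\frac{\Prob(\Eta\neq\emptyset)}{t}\le\Delta_Vh_f(\emptyset,\emptyset)\le B .
\]
Both inequalities become equalities in the limit $t\to0$.

\begin{remark}\label{re:misprint}
For $n^*=\infty$ and $\varepsilon<1$, our convention gives $B^*=\frac{1+\varepsilon}{\varepsilon}\log\frac1{1-\varepsilon}$. This is the value in \citet[Remark~6]{SS14} and in the remark that follows the coupling time theorem of \citet[Section~4.1]{SW24}. That theorem itself prints $\frac{1+\varepsilon}{\varepsilon}(e^\varepsilon-1)$, which must be a misprint. In the example above, $\varepsilon=1$ and $\gamma\in\N$ give $B\ge\sum_{n\le\gamma}1/n$, so no finite bound that depends on $\varepsilon$ alone can hold at $\varepsilon=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem[Andrews and Clutterbuck(2009)]{AC09}
Andrews, B. and Clutterbuck, J. (2009). Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable. \emph{J. Differential Equations} 246, 4268--4283.

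\bibitem[Barbour(1988)]{Ba88}
Barbour, A. D. (1988). Stein's method and Poisson process convergence. \emph{J. Appl. Probab.} 25A, 175--184.

\bibitem[Barbour and Brown(1992)]{BB92}
Barbour, A. D. and Brown, T. C. (1992). Stein's method and point process approximation. \emph{Stochastic Process. Appl.} 43, 9--31.

\bibitem[Barbour et~al.(2026)]{BFR26}
Barbour, A. D., Fischer, A. and Reinert, G. (2026). Stein's method in network analysis. arXiv:2606.03442.

\bibitem[Chen(2004)]{Ch04}
Chen, M.-F. (2004). \emph{From Markov Chains to Non-Equilibrium Particle Systems}, 2nd ed. World Scientific.

\bibitem[Gilbert(1961)]{Gi61}
Gilbert, E. N. (1961). Random plane networks. \emph{J. Soc. Indust. Appl. Math.} 9, 533--543.

\bibitem[Ishii and Lions(1990)]{IL90}
Ishii, H. and Lions, P.-L. (1990). Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} 83, 26--78.

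\bibitem[Kallenberg(2017)]{Ka17}
Kallenberg, O. (2017). \emph{Random Measures, Theory and Applications}. Springer.

\bibitem[Lindeberg(1922)]{Li22}
Lindeberg, J. W. (1922). Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.} 15, 211--225.

\bibitem[Ma et~al.(2011)]{MSWW11}
Ma, Y., Shen, S., Wang, X. and Wu, L. (2011). Transportation inequalities: From Poisson to Gibbs measures. \emph{Bernoulli} 17, 155--169.

\bibitem[Penrose(2016)]{Pe16}
Penrose, M. D. (2016). Connectivity of soft random geometric graphs. \emph{Ann. Appl. Probab.} 26, 986--1028.

\bibitem[Reinert and Ross(2019)]{RR19}
Reinert, G. and Ross, N. (2019). Approximating stationary distributions of fast mixing Glauber dynamics, with applications to exponential random graphs. \emph{Ann. Appl. Probab.} 29, 3201--3229.

\bibitem[Schuhmacher and Stucki(2014)]{SS14}
Schuhmacher, D. and Stucki, K. (2014). Gibbs point process approximation: Total variation bounds using Stein's method. \emph{Ann. Probab.} 42, 1911--1951.

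\bibitem[Schuhmacher and Wirth(2023)]{SW23}
Schuhmacher, D. and Wirth, L. C. (2023). Assignment based metrics for attributed graphs. arXiv:2308.12165.

\bibitem[Schuhmacher and Wirth(2024)]{SW24}
Schuhmacher, D. and Wirth, L. C. (2024). Stein's method for spatial random graphs. arXiv:2411.02917.

\bibitem[Wu(2006)]{Wu06}
Wu, L. (2006). Poincar\'e and transportation inequalities for Gibbs measures under the Dobrushin uniqueness condition. \emph{Ann. Probab.} 34, 1960--1989.

\end{thebibliography}
\end{document}
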